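# A short, self-contained proof of the ring construction of Neumaier graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abiad, Castryck, De Boeck, Khramova and van Veluw construct Neumaier graphs from a finite ring $R$ and a homomorphism $\mathbb F_q^*\to R^*$, and determine when these graphs are strongly regular. We prove their main theorem from the definitions. One chain of inequalities gives both of their obstructions to strong regularity at once. This removes the external strictness theorem used in their proof, together with its exceptional case. It also shows that one of the two conditions in their criterion for strong regularity is redundant.

## 1. The theorem

A graph is *edge-regular* with parameters $(v,k,\lambda)$ if it has $v$ vertices, is regular of valency $k>0$, and every edge lies in exactly $\lambda$ triangles. It is *strongly regular* with parameters $(v,k,\lambda,\mu)$ if, in addition, any two distinct non-adjacent vertices have exactly $\mu$ common neighbours.

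A clique or coclique is *$e$-regular* if every vertex outside it has exactly $e>0$ neighbours in it. A *Neumaier graph* with parameters $(v,k,\lambda;e,s)$ is a non-complete edge-regular graph with an $e$-regular clique of size $s$. It is *strictly Neumaier* if it is not strongly regular.

Let $R$ be a finite ring with $1\ne0$, not necessarily commutative, and let $F=\mathbb F_q$. Let $\xi:F^*\to R^*$ be a group homomorphism with $\xi(-1)=-1$, and put $\xi(0)=0$. Then $\xi(xy)=\xi(x)\xi(y)$ and $\xi(-x)=-\xi(x)$ for all $x,y\in F$. Define
$$
\psi(x)=\xi(x)-\xi(x-1),\qquad n(r)=|\psi^{-1}(r)|\quad(r\in R),\qquad b=n(1).
$$
Since $\psi(0)=\psi(1)=1$, we have $b\ge2$.

**The graph $\Gamma$.** This is the Cayley graph of $(R\times F,+)$ with connecting set $\{(\xi(x),x):x\in F^*\}$. Thus distinct vertices $(r,x)$ and $(s,y)$ are adjacent exactly when $s-r=\xi(y-x)$. We call the sets $R\times\{x\}$ *fibres*.

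**The graph $\overline\Gamma$.** Suppose that $b=t|R|$ for an integer $t$. Take $t$ disjoint copies of $\Gamma$ and any permutations $\pi_1=\mathrm{id},\pi_2,\dots,\pi_t$ of $F$. For each $x\in F$, form a *block* by uniting, over $i=1,\dots,t$, the fibre $R\times\{\pi_i(x)\}$ of the $i$-th copy. This partitions the vertices into $q$ blocks of size $b$. Adding all edges inside each block gives $\overline\Gamma$. In [1] this graph is denoted $F_{(\pi_2,\dots,\pi_t)}(\Gamma,\dots,\Gamma)$.

**Theorem.** *In parts 2–4, assume that $b=t|R|$ for an integer $t$, and let the permutations be arbitrary.*

1. *$\Gamma$ is edge-regular with parameters $(q|R|,\,q-1,\,b-2)$. Its $q$ fibres are $1$-regular cocliques of size $|R|$ that partition the vertex set.*
2. *$\overline\Gamma$ is a Neumaier graph with parameters $(bq,\,b+q-2,\,b-2;\,1,\,b)$.*
3. *$\overline\Gamma$ is strongly regular if and only if $n$ is constant on $R\setminus\{1\}$. In that case $t=1$, and the parameters are $\left(bq,\,b+q-2,\,b-2,\,\frac{b+q-2}{b-1}\right)$.*
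4. *If $R$ is not a field or $\xi:F^*\to R^*$ is not surjective, then $\overline\Gamma$ is strictly Neumaier.*

This is the main result of [1] (Theorem 3.1 there), with a slightly stronger part 3. The criterion in [1] is "$t=1$ **and** $n$ is constant on $R\setminus\{1\}$", which follows immediately from ours.

## 2. Previous work and what is new

Greaves and Koolen [4] found the first strictly Neumaier graphs, answering a question of Neumaier [6]. Their method of merging cocliques into cliques [5] was generalized by Evans, Goryainov, Konstantinova and Mednykh [3]. Special cases of the ring construction appear in [2], in [4], and in work of Greaves and Tan (see [1, Section 3.2]).

The only proof of the full theorem that I know is the one in [1]; I was not able to search for later ones. The table shows what changes here.

| Ingredient of the proof in [1] | In this paper |
|---|---|
| Automorphisms and edge-transitivity of $\Gamma$ ([1, Lemma 2.1]) | One linear substitution |
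| The construction theorem of [3] ([1, Theorem 2.2]) | Verified directly in a few lines |
| The strictness theorem from [2, 3] for $t\ge2$ ([1, Theorem 2.3]) | Not needed |
| Its exceptional case: if $\Gamma$ is a disjoint union of cliques, then $\xi$ is a ring embedding, which contradicts $t\ge2$ | Not needed |
| A further count for part 4, made after $t=1$ is established | One count gives both $t=1$ and part 4 |

The new step is inequality (A) below, which shows that constancy of $n$ already forces $t=1$. Because of it, we never need to examine non-adjacent vertices in different copies of $\Gamma$, or to distinguish cases by the structure of $\Gamma$.

The evaluation of $n(0)$, the identity $\sum_r n(r)=q$, and the common-neighbour count $2+n(r)$ for $t=1$ all appear in [1]. The proof of part 2 is a direct verification of the construction of [3, 5]. All of these are proved below, and no result from the references is assumed.

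## 3. Proof

**Lemma.** *If $b\ge|R|$ and $n$ is constant on $R\setminus\{1\}$, then $b=|R|$ and $\xi(F^*)=R\setminus\{0\}$.*

*Proof.* Let $\kappa=|\ker\xi|$. We have $\psi(0)\neq0$, and for $x\ne0$ the equation $\psi(x)=0$ is equivalent to $\xi(1-1/x)=1$. The map $x\mapsto1-1/x$ is a bijection from $F^*$ to $F\setminus\{1\}$, so $n(0)=\kappa-1$.

By constancy, $q=\sum_r n(r)=b+(|R|-1)(\kappa-1)$. Since $b\ge|R|$ and $\xi(F^*)\subseteq R\setminus\{0\}$, it follows that
$$
q-1\;=\;(b-|R|)+(|R|-1)\kappa\;\ge\;(|R|-1)\kappa\;\ge\;|\xi(F^*)|\,\kappa\;=\;q-1. \tag{A}
$$
Both inequalities are therefore equalities, and these are the two assertions. $\square$

**Proof of part 1.** A vertex $u=(r,x)$ and its neighbours in $\Gamma$ form the set
$$
T_u=\{(r+\xi(z-x),\,z):z\in F\}.
$$
This set meets every fibre exactly once. So $\Gamma$ has valency $q-1$, and the fibres are $1$-regular cocliques.

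Let $v=(s,y)$ with $y\ne x$. The elements of $T_u\cap T_v$ correspond to the solutions $z$ of $\xi(z-x)-\xi(z-y)=s-r$. The substitution $z=x+(y-x)w$ turns this equation into $\xi(y-x)\psi(w)=s-r$. Hence
$$
|T_u\cap T_v|=n(d),\qquad\text{where } d=\xi(y-x)^{-1}(s-r). \tag{B}
$$
The vertices $u$ and $v$ are adjacent exactly when $d=1$. In that case $T_u\cap T_v$ consists of $u$, $v$ and their common neighbours, so every edge lies in $b-2$ triangles.

**Proof of part 2.** A block meets each copy of $\Gamma$ in exactly one fibre. So, by part 1, the edges between blocks are precisely the edges of the copies, and a vertex outside a block has exactly one neighbour in it. Thus the blocks are $1$-regular cliques of size $b$, and the valency is $(b-1)+(q-1)$. The graph is not complete, since $b,q\ge2$.

By $1$-regularity, a triangle with two vertices in a block lies entirely in that block. Hence an edge inside a block lies in exactly $b-2$ triangles, and an edge between blocks lies only in the $b-2$ triangles that contained it in its copy of $\Gamma$.

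**Proof of parts 3 and 4.** Let $u,v$ be distinct vertices of the same copy that are non-adjacent in $\overline\Gamma$. They lie in different blocks, hence in different fibres, so (B) applies with $d\ne1$. They have one common neighbour in the block of $u$ and one in the block of $v$. Their common neighbours outside these two blocks are exactly the elements of $T_u\cap T_v$. So they have
$$
2+n(d)
$$
common neighbours. Every $d\neq1$ occurs, as we may take $u=(0,0)$ and $v=(d,1)$. Therefore, if $\overline\Gamma$ is strongly regular, then $n$ is constant on $R\setminus\{1\}$.

Conversely, suppose that $n$ has constant value $c$ on $R\setminus\{1\}$. Since $b$ is a positive multiple of $|R|$, the Lemma applies and gives $t=1$. There is then only one copy, so the count above covers all non-adjacent pairs, and $\overline\Gamma$ is strongly regular. From $q=b+(b-1)c$ we get
$$
\mu=2+c=\frac{b+q-2}{b-1}.
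$$
This proves part 3.

In the strongly regular case the Lemma also gives $R\setminus\{0\}=\xi(F^*)$, which is an abelian group under multiplication. So $R$ is a field and $\xi$ is surjective. This proves part 4. $\blacksquare$

## 4. A remark on the criterion

Of the two conditions in the criterion of [1], only $t=1$ can be dropped. Take $q=7$ and $R=\mathbb F_4=\{0,1,\rho,\rho^2\}$, with $\xi(3)=\rho$. The values of $\psi$ at $0,1,\dots,6$ are
$$
1,\ 1,\ \rho,\ 1,\ 0,\ 1,\ \rho .
$$
Here $b=4$ and $t=1$, the ring $R$ is a field, and $\xi$ is surjective. However, $n(0)=1$ and $n(\rho)=2$. So $\overline\Gamma$ is strictly Neumaier, with parameters $(28,9,2;1,4)$. This graph belongs to the family in [4].

## References

Bibliographic details for [2]–[6] are given from memory. These works are cited only for credit.

1. A. Abiad, W. Castryck, M. De Boeck, A. P. Khramova, T. van Veluw, *A unified framework for existing and new constructions of Neumaier graphs*, arXiv preprint, October 2026.
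2. A. Abiad, W. Castryck, M. De Boeck, J. H. Koolen, S. Zeijlemaker, *An infinite class of Neumaier graphs and non-existence results*, J. Combin. Theory Ser. A 193 (2023).
3. R. J. Evans, S. Goryainov, E. V. Konstantinova, A. D. Mednykh, *A general construction of strictly Neumaier graphs and a related switching*, Discrete Math. 346 (2023).
4. G. R. W. Greaves, J. H. Koolen, *Edge-regular graphs with regular cliques*, European J. Combin. 71 (2018).
5. G. R. W. Greaves, J. H. Koolen, *Another construction of edge-regular graphs with regular cliques*, Discrete Math. 342 (2019).
6. A. Neumaier, *Regular cliques in graphs and special $1\frac12$-designs*, in: Finite Geometries and Designs, London Math. Soc. Lecture Note Ser. 49, 1981.
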